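\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\newcommand\kk{\Bbbk}
\newcommand\BZ{\mathbb{Z}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\qd{\operatorname{qdim}}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Roman{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On Hopf algebras of finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that a unimodular Hopf algebra of finite representation type over an algebraically closed field of characteristic zero is semisimple. More generally, if $S^2$ fixes the integrals of a non-semisimple Hopf algebra $H$, then the principal blocks of $H$ and $H^*$ have infinite representation type. No Chevalley property is assumed. For a pivotal Hopf algebra of finite type in any characteristic, the eigenvalue of $S^2$ on the integrals is a root of the Coxeter polynomial of the principal block.
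\end{abstract}
\maketitle

\section*{Introduction}
Let $\kk$ be an algebraically closed field. All Hopf algebras and modules in this paper are finite-dimensional over $\kk$. By a theorem of Higman \cite{Hi}, a group algebra in characteristic $p$ has finite representation type exactly when the Sylow $p$-subgroups are cyclic. Its principal block is then a Brauer tree algebra, and in particular a symmetric algebra.

In characteristic zero, the Hopf algebras of finite representation type have been determined under hypotheses on the Jacobson radical. Liu and Li \cite{LL} treated the basic ones, and Yu, Li and Liu \cite{YLL} treated those with the Chevalley property. Both papers are written in the dual language of comodules. In these classes finite type is equivalent to being a Nakayama algebra, and the authors of \cite{YLL} express the hope that this holds for more Hopf algebras. Their method uses the fact that tensor products of simple modules are semisimple, which fails in general. Relations between representation type and cohomology in arbitrary finite tensor categories are studied in \cite{BEPW}.

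The first question beyond the Chevalley case is whether the picture for finite groups has an analogue in characteristic zero. Can a non-semisimple \emph{unimodular} Hopf algebra have finite type, and can its principal block be a Brauer tree algebra? We show that both answers are negative. Let $a\in H$ and $\alpha\in H^*$ be the distinguished group-like elements of $H$.

\begin{mainthm}\label{t:main}
Let $H$ be a non-semisimple Hopf algebra over $\kk$, where $\operatorname{char}\kk=0$. If $\alpha(a)=1$, then the principal blocks of $H$ and $H^*$ both have infinite representation type. In particular, a unimodular Hopf algebra of finite representation type is semisimple.
\end{mainthm}

The hypothesis on $\alpha(a)$ cannot be weakened to another condition on this number alone. The Taft algebras have finite type, and every root of unity other than $1$ occurs as $\alpha(a)$ for one of them.

When the principal block has finite type, its stable Auslander--Reiten quiver has a Dynkin diagram $\Delta$ as tree class. Our second theorem relates $\Delta$ to the antipode.

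\begin{mainthm}\label{t:coxeter}
Let $H$ be a non-semisimple Hopf algebra over $\kk$, of any characteristic, in which $S^2$ is conjugation by a group-like element $g$. Suppose that the principal block of $H$ has finite representation type, with tree class $\Delta$. Then $\alpha(g)$ is a root of the Coxeter polynomial of $\Delta$.
\end{mainthm}

These theorems fall short of a classification. We do not prove that every Hopf algebra of finite type in characteristic zero is a Nakayama algebra. What we settle is the case $\alpha(a)=1$, which includes every Hopf algebra that is unimodular or has a unimodular dual.

The proofs combine two known ideas. One is the vanishing of the trace of $S^2$, and of quantum dimensions of projective modules, in the non-semisimple case \cite{LR, Lo, EO}. The other is the use of additive functions to determine the shape of Auslander--Reiten components \cite{HPR, We}. Ordinary dimension is only subadditive on the stable quiver, but quantum dimension is additive on it and is an eigenvector of the translation.

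Section \ref{s:prelim} fixes notation and states the results that we quote. Section \ref{s:qdim} studies quantum dimensions along almost split sequences. Theorem \ref{t:coxeter} is proved in Section \ref{s:dynkin}, and Theorem \ref{t:main} and its consequences in Section \ref{s:main}.

\section{Notation and Preliminaries}\label{s:prelim}
Let $H$ be a Hopf algebra with counit $\epsilon$ and antipode $S$. We write $\kk$ for the trivial module, and call its block the \emph{principal block}. Fix a non-zero left integral $\Lambda\in H$ and a non-zero right integral $\lambda\in H^*$. The distinguished group-like elements are given by
$$
\Lambda h=\alpha(h)\Lambda,\qquad h_1\lambda(h_2)=\lambda(h)a\qquad (h\in H).
$$
The Hopf algebra $H$ is \emph{unimodular} if $\alpha=\epsilon$, and $H^*$ is unimodular exactly when $a=1$. By Maschke's theorem, $H$ is semisimple if and only if $\epsilon(\Lambda)\ne0$, if and only if $\kk$ is projective.

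We use the following results of Radford \cite{Ra76, Ra94}. The antipode has finite order. The form $(x,y)\mapsto\lambda(xy)$ is non-degenerate, and
\begin{equation}\label{eq:nak}
\lambda(xy)=\lambda(y\,\nu(x)),\qquad \nu(x)=\alpha(x_1)S^2(x_2).
\end{equation}
So $H$ is a Frobenius algebra with Nakayama automorphism $\nu$. Moreover,
\begin{equation}\label{eq:kappa}
S^2(\Lambda)=\kappa\Lambda,\qquad\text{where } \kappa=\alpha(a)^{\pm1}.
\end{equation}
The sign of the exponent plays no role below. Passing from $H$ to $H^*$ interchanges $a$ and $\alpha$ up to inversion. Hence the condition $\alpha(a)=1$ holds for $H$ if and only if it holds for $H^*$.

A \emph{pivot} of $H$ is a group-like element $g$ with $S^2(h)=ghg^{-1}$ for all $h\in H$. Not every Hopf algebra has one, but a pivot can be adjoined, as in \cite{So}. Let $n=\ord(S^2)$, let $C=\langle g\rangle$ be a cyclic group of order $n$ acting on $H$ through $S^2$, and put
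$$
\widetilde H=H\#\kk[C].
$$
This is a Hopf algebra that contains $H$ as a Hopf subalgebra and has $g$ as a pivot.

\begin{lem}\label{l:ext}
Let $\operatorname{char}\kk=0$, let $H$ be non-semisimple, and let $\tilde\alpha$ be the distinguished group-like element of $\widetilde H^*$. Then:
\begin{enumerate}
\item[(i)] $\widetilde H$ is not semisimple, and $\tilde\alpha(g)=\kappa^{-1}$.
\item[(ii)] If the principal block of $H$ has finite representation type, then so does the principal block of $\widetilde H$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $c=\sum_{i=0}^{n-1}g^i$. Then $gc\Lambda=c\Lambda$, and for $h\in H$ we have
$$
hc\Lambda=\sum_i g^iS^{-2i}(h)\Lambda=\epsilon(h)c\Lambda .
$$
So $c\Lambda$ is a non-zero left integral of $\widetilde H$. Since $\epsilon(c\Lambda)=n\epsilon(\Lambda)=0$, the algebra $\widetilde H$ is not semisimple. Finally,
$$
c\Lambda g=cg\,S^{-2}(\Lambda)=\kappa^{-1}c\Lambda .
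$$

(ii) Let $e$ be the identity element of the principal block of $H$. It is the unique primitive central idempotent of $H$ with $\epsilon(e)=1$. Hence $S^2(e)=e$, and $e$ is central in $\widetilde H$. As $e$ acts as the identity on $\kk$, it acts as the identity on every module $M$ in the principal block of $\widetilde H$. The restriction of such an $M$ to $H$ therefore lies in the principal block of $H$.

The multiplication map $\widetilde H\otimes_HM\to M$ is split by the $\widetilde H$-linear map
$$
m\mapsto \frac1n\sum_i g^i\otimes g^{-i}m .
$$
If $M$ is indecomposable, the Krull--Schmidt theorem shows that $M$ is a direct summand of $\widetilde H\otimes_HN$ for some indecomposable $N$ in the principal block of $H$. There are finitely many such $N$, so there are finitely many such $M$.
\end{proof}

Next we recall what is needed from Auslander--Reiten theory; see \cite{ARS}. Let $A$ be a Frobenius algebra with Nakayama automorphism $\nu$. Every non-projective indecomposable $A$-module $M$ is the end term of an almost split sequence
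\begin{equation}\label{eq:ar}
0\to\tau M\to E_M\to M\to0 ,
\end{equation}
whose terms lie in the block of $M$. One has $\tau M\cong\Omega^2\mathcal N M$. Here $\Omega$ is the syzygy operator, and $\mathcal NM$ is $M$ with its action twisted by $\nu^{\pm1}$, the sign being independent of $M$.

The \emph{stable Auslander--Reiten quiver} of $A$ has the non-projective indecomposable modules as vertices. The arrows ending at $M$ correspond to the non-projective indecomposable summands of $E_M$, counted with multiplicity. We quote the structure theorem of Riedtmann \cite{Ri} and Happel, Preiser and Ringel \cite{HPR}.

\begin{thm}\label{t:hpr}
Let $\Gamma$ be a connected component of the stable Auslander--Reiten quiver of $A$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is finite, there is a covering of translation quivers $\BZ\Delta\to\Gamma$, where $\Delta$ is a Dynkin diagram of type $A$, $D$ or $E$. It is called the tree class of $\Gamma$.
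\item[(ii)] If $\Gamma$ is infinite and contains a $\tau$-periodic module, then $\Gamma$ is a tube $\BZ A_\infty/\langle\tau^r\rangle$ for some $r\ge1$.
\end{enumerate}
\end{thm}

A function $f$ from the vertices of a stable translation quiver to $\kk$ is \emph{additive} if
$$
f(\tau x)+f(x)=\sum_{y\to x}f(y)
$$
for every vertex $x$, the sum being over the arrows that end at $x$. The pullback of an additive function along a covering is additive.

\section{Quantum dimensions and almost split sequences}\label{s:qdim}
In this section $H$ is a non-semisimple Hopf algebra with a pivot $g$, and $\kk$ has any characteristic. The \emph{quantum dimension} of an $H$-module $M$ is
$$
\qd M=\Tr(g|_M)\in\kk .
$$
It is additive on short exact sequences, and $\qd\kk=1$. The following lemma is well known (cf. \cite{Lo, EO}).

\begin{lem}\label{l:proj}
If $P$ is a projective $H$-module, then $\qd P=0$.
\end{lem}
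\begin{proof}
Let $\{p_i\}$ and $\{p^i\}$ be dual bases of $P$ and $P^*$. The map
$$
\kk\to P\otimes P^*,\qquad 1\mapsto\sum_ip_i\otimes p^i,
$$
is $H$-linear. So is the map $P\otimes P^*\to\kk$, $p\otimes\phi\mapsto\phi(gp)$, because
$$
S(h_2)gh_1=S(h_2)S^2(h_1)g=\epsilon(h)g .
$$
The composite of the two maps is multiplication by $\qd P$. If this number were non-zero, $\kk$ would be a direct summand of the projective module $P\otimes P^*$. Then $H$ would be semisimple, a contradiction.
\end{proof}

\begin{prop}\label{p:additive}
The function $\qd$ is additive on the stable Auslander--Reiten quiver of $H$. There is $q\in\{\alpha(g),\alpha(g)^{-1}\}$ such that
\begin{equation}\label{eq:eigen}
\qd(\tau M)=q\cdot\qd M
\end{equation}
for every non-projective indecomposable $H$-module $M$.
\end{prop}
\begin{proof}
The sequence \eqref{eq:ar} gives $\qd(\tau M)+\qd M=\qd E_M$. By Lemma \ref{l:proj}, the projective summands of $E_M$ contribute nothing to the right-hand side. This proves additivity.

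Let $P\to M$ be a projective cover. Lemma \ref{l:proj}, applied to $0\to\Omega M\to P\to M\to0$, gives $\qd(\Omega M)=-\qd M$. Hence $\Omega^2$ preserves quantum dimensions. Since $g$ is group-like, \eqref{eq:nak} gives $\nu(g)=\alpha(g)g$. Therefore $\qd(\mathcal NM)=\alpha(g)^{\pm1}\qd M$, with a sign independent of $M$. Equation \eqref{eq:eigen} now follows from $\tau M\cong\Omega^2\mathcal NM$.
\end{proof}

\section{Components of Dynkin type}\label{s:dynkin}
Let $\Delta$ be a Dynkin diagram of type $A$, $D$ or $E$. Split its vertices into two sets $\Delta_+$ and $\Delta_-$ so that every edge joins $\Delta_+$ to $\Delta_-$. Let $B$ be the corresponding $\Delta_+\times\Delta_-$ adjacency matrix, and put
$$
U=\begin{pmatrix}I&-B\\0&I\end{pmatrix}.
$$
Then $U+U^{T}$ is the Cartan matrix of $\Delta$, and $-U^{-1}U^{T}$ is a Coxeter transformation. Its characteristic polynomial is the \emph{Coxeter polynomial}
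\begin{equation}\label{eq:cox}
\chi_\Delta(t)=\det(tU+U^{T})=\det\begin{pmatrix}(1+t)I&-tB\\-B^{T}&(1+t)I\end{pmatrix}\in\BZ[t].
\end{equation}
Transposing the matrix shows that the roots of $\chi_\Delta$ are stable under inversion. The value $\chi_\Delta(1)$ is the determinant of the Cartan matrix:
\begin{equation}\label{eq:det}
\chi_\Delta(1)=n+1,\ 4,\ 3,\ 2,\ 1\quad\text{for}\quad \Delta=A_n,\ D_n,\ E_6,\ E_7,\ E_8 .
\end{equation}
The complex roots of $\chi_\Delta$ are the numbers $e^{2\pi i m/h}$, where $h$ is the Coxeter number and $m$ runs over the exponents of $\Delta$ (see \cite{Hu}).

\begin{lem}\label{l:cox}
Let $f$ be a non-zero additive function on $\BZ\Delta$, and suppose that $f\circ\tau=qf$ for some $q\in\kk^\times$. Then $\chi_\Delta(q)=0$ in $\kk$.
\end{lem}
\begin{proof}
The vertices of $\BZ\Delta$ are the pairs $(m,i)$ with $m\in\BZ$ and $i\in\Delta$, and $\tau(m,i)=(m-1,i)$. For adjacent $i\in\Delta_+$ and $j\in\Delta_-$, there are arrows $(m,i)\to(m,j)$ and $(m-1,j)\to(m,i)$. Consider the vectors
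$$
u=(f(0,i))_{i\in\Delta_+},\qquad v=(f(0,j))_{j\in\Delta_-}.
$$
They are not both zero, since they determine $f$. Additivity at the vertices $(0,i)$ and $(0,j)$ gives, respectively,
$$
(1+q)u=qBv,\qquad (1+q)v=B^{T}u .
$$
So the matrix in \eqref{eq:cox} is singular at $t=q$.
\end{proof}

\begin{prop}\label{p:finite}
Let $H$ be a non-semisimple Hopf algebra with a pivot $g$, and let $\Gamma$ be the stable component containing the trivial module. If $\Gamma$ is finite with tree class $\Delta$, then $\chi_\Delta(\alpha(g))=0$.
\end{prop}
\begin{proof}
Pull back $\qd$ along the covering $\BZ\Delta\to\Gamma$ of Theorem \ref{t:hpr}(i). The resulting function $f$ is non-zero, because $\qd\kk=1$. By Proposition \ref{p:additive}, it is additive and satisfies $f\circ\tau=qf$ with $q=\alpha(g)^{\pm1}$. The result follows from Lemma \ref{l:cox} and the stability of the roots of $\chi_\Delta$ under inversion.
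\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coxeter}]
The component of the trivial module consists of modules in the principal block, so it is finite. Now apply Proposition \ref{p:finite}.
\end{proof}

\begin{cor}\label{c:tree}
Let $H$ and $\Delta$ be as in Theorem \ref{t:coxeter}.
\begin{enumerate}
\item[(i)] If $\operatorname{char}\kk=0$, then $\alpha(g)\neq1$, and the order of $\alpha(g)$ divides the Coxeter number of $\Delta$.
\item[(ii)] If $\operatorname{char}\kk=0$ and $\dim H$ is odd, then $\Delta=A_n$ or $E_6$.
\item[(iii)] If $\operatorname{char}\kk=p>0$ and $H$ is unimodular, then $\Delta=A_n$ with $p\mid n+1$, or $p=2$ and $\Delta=D_n$ or $E_7$, or $p=3$ and $\Delta=E_6$.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (i) and (iii) follow from \eqref{eq:det} and the description of the roots of $\chi_\Delta$.

For (ii), the order of $g$ divides $\dim H$ by the Nichols--Zoeller theorem \cite{NZ}, so $\alpha(g)$ has odd order. In types $D_n$, $E_7$ and $E_8$, the Coxeter number $h$ is even and every exponent is odd or equal to $h/2$. In these types every root of $\chi_\Delta$ therefore has even order.
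\end{proof}

\section{Hopf algebras whose integrals are fixed by $S^2$}\label{s:main}
From now on $\operatorname{char}\kk=0$. We first prove a sharper form of Theorem \ref{t:main} in the presence of a pivot.

\begin{prop}\label{p:infinite}
Let $H$ be a non-semisimple Hopf algebra with a pivot $g$ such that $\alpha(g)=1$. Then the principal block of $H$ has infinitely many non-isomorphic indecomposable modules whose quantum dimension is non-zero.
\end{prop}
\begin{proof}
Let $\Gamma$ be the stable component containing $\kk$. By Proposition \ref{p:additive}, the function $\qd$ is additive and $\tau$-invariant on $\Gamma$. If $\kk$ is not $\tau$-periodic, then the modules $\tau^m\kk$, $m\in\BZ$, are pairwise non-isomorphic and have quantum dimension $1$.

Suppose that $\kk$ is $\tau$-periodic. Since $\chi_\Delta(1)\neq0$ for every Dynkin diagram $\Delta$, Proposition \ref{p:finite} shows that $\Gamma$ is infinite. By Theorem \ref{t:hpr}(ii), $\Gamma$ is a tube. Its $\tau$-orbits are indexed by the vertices $j=1,2,\dots$ of $A_\infty$. Let $d_j$ be the quantum dimension of the modules in the $j$-th orbit. Additivity gives
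$$
2d_1=d_2,\qquad 2d_j=d_{j-1}+d_{j+1}\quad(j\ge2),
$$
so $d_j=jd_1$ for all $j$. One of the $d_j$ equals $\qd\kk=1$, hence $d_1\ne0$. As $\operatorname{char}\kk=0$, every module in the infinite component $\Gamma$ has non-zero quantum dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\alpha(a)=1$, we have $\kappa=1$ by \eqref{eq:kappa}. By Lemma \ref{l:ext}(i), the Hopf algebra $\widetilde H$ is not semisimple and its pivot satisfies $\tilde\alpha(g)=1$. By Proposition \ref{p:infinite}, the principal block of $\widetilde H$ has infinite representation type. By Lemma \ref{l:ext}(ii), so does the principal block of $H$.

The dual $H^*$ is non-semisimple by the theorem of Larson and Radford \cite{LR}, and it also satisfies $\alpha(a)=1$. The same argument therefore applies to $H^*$. The last assertion of the theorem is the case $\alpha=\epsilon$.
\end{proof}

\begin{cor}
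Let $H$ be a non-semisimple Hopf algebra in characteristic zero. The principal blocks of $H$ and $H^*$ have infinite representation type in each of the following cases:
\begin{enumerate}
\item[(i)] $H$ or $H^*$ is unimodular;
\item[(ii)] the groups of group-like elements of $H$ and $H^*$ have coprime orders;
\item[(iii)] $H$ is the Drinfeld double of a non-semisimple Hopf algebra;
\item[(iv)] the principal block of $H$ is a symmetric algebra.
\end{enumerate}
In particular, the principal block of $H$ is never Morita equivalent to a Brauer tree algebra.
\end{cor}
\begin{proof}
It suffices to check that $\alpha(a)=1$ in each case. This is clear in case (i). In case (ii), the order of $\alpha(a)$ divides both $\ord(a)$ and $\ord(\alpha)$. Drinfeld doubles are unimodular \cite{Ra93}, so (iii) reduces to (i).

In case (iv), the Nakayama functor fixes every simple module of the principal block. By \eqref{eq:nak} we have $\epsilon\circ\nu=\alpha$, so this functor takes $\kk$ to the one-dimensional module afforded by $\alpha^{\pm1}$. Hence $\alpha=\epsilon$. The final assertion follows because Brauer tree algebras are symmetric and have finite representation type.
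\end{proof}

\begin{remark}
Let $H$ be any non-semisimple Hopf algebra of finite type in characteristic zero. Lemma \ref{l:ext} and Theorem \ref{t:coxeter} show that $\alpha(a)$ is a root of the Coxeter polynomial of the principal block of $\widetilde H$. For the Taft algebra of dimension $n^2$, the tree class is $A_{n-1}$ and $\alpha(a)$ is a primitive $n$-th root of unity.

Our argument constrains only the stable Auslander--Reiten quiver. It does not locate the simple modules in that quiver, and this is what a proof of the Nakayama property would require.
\end{remark}

\end{document}
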